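# The Mechanism of Strong Localized Perturbations on a Plane Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the initial field $s+pf(px)$ evolves under the focusing nonlinear Schrödinger equation as $p/s\to\infty$, for any generic, exponentially localized profile $f$. On the time scale of modulational instability, the field is locally an exact multi-soliton combined with a background through an explicit interference rule. Up to a constant phase, this background depends on $f$ only through one matrix $M\in SU(2)$. If $M\ne\pm I$, it departs from the plane wave at times independent of $p$. If $M=\pm I$, it stays close to the plane wave until $s^2t=\log(p/s)+\frac12\log\log(p/s)+O(1)$, and this time is sharp unless an explicit coefficient vanishes. For the Kuznetsov-Ma breather, the rule shows that the peak oscillates in antiphase to the prediction of linear superposition.

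## I. Introduction

The Kuznetsov-Ma (K-M) breather [1] is a localized, time-periodic wave on a plane wave background, and it has been observed in optical fibers [2]. Zhao, Ling and Yang [3] attributed its dynamics to two mechanisms. With $p$ and $s$ the amplitudes of the perturbation and the background, they argued that modulational instability (MI) dominates for $p\ll s$ and linear interference for $p\gg s$. Their evidence was a comparison between the exact breather and the sum of a sech soliton and a plane wave. They left open the treatment of general profiles and a quantitative separation of the two mechanisms.

The rigorous asymptotic theory of localized perturbations fixes the data and lets $t\to\infty$. It describes the oscillatory wedge created by MI [4], its interaction with breathers [5], and its edges [6]. These results are not uniform in $p/s$, and they do not say when MI takes over. The coexistence of K-M breathers with the wedge was studied numerically in [7]. Logarithmic onset times are known for weak periodic perturbations [8].

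In this paper we treat the limit $p/s\to\infty$ for general profiles. Theorem 1 gives the interference rule, with an error that is small compared with the background itself. Theorems 2 and 3 show that a large ratio $p/s$ does not by itself suppress MI. The deciding quantity is a matrix $M$, which for a real profile is the rotation through the angle $\int f$.

Several ingredients come from earlier work. We use the contour deformations of Deift and Zhou [9], and the device of Bilman and Miller [10] of covering the branch cut with an analytic solution. Multi-solitons serve as parametrices as in [11]. The coefficients in our rule are squared eigenfunctions in the sense of Kaup [12]. The logarithmic phase in Theorem 1 has a known counterpart for Dirac data on zero background [13]. The analyticity argument for Theorem 2 is related to one used for boundary values in [14].

## II. Analysis on strong localized perturbations

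### A. The interference rule

We consider
$$
i\Psi_t+\tfrac12\Psi_{xx}+|\Psi|^2\Psi=0,\qquad \Psi(x,0)=s+pf(px), \tag{1}
$$
where $f$ is smooth and decays exponentially together with all its derivatives. The scaling $\Psi\mapsto s^{-1}\Psi(x/s,t/s^2)$ replaces $(s,p)$ by $(1,p/s)$, so we set $s=1$.

The equation is globally well posed in $1+H^1$ [15], and data with all derivatives bounded give global solutions with the same property [16]. Weighted energy estimates then keep $\Psi-e^{it}$ in the Schwartz class. The Lax pair is
$$
\varphi_x=U\varphi,\qquad 
\varphi_t=\Big[\lambda U+\frac i2\begin{pmatrix}|\Psi|^2&\Psi_x\\ \bar\Psi_x&-|\Psi|^2\end{pmatrix}\Big]\varphi , \tag{2}
$$
with $U=-i\lambda\sigma_3+J(\Psi)$ and $J(q)=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}$. Define
$$
W'(y)=J(f(y))W(y),\qquad W(-\infty)=I,\qquad M=W(+\infty)\in SU(2).
$$
Let $a_f,b_f$ be the scattering coefficients of $f$ on zero background, so that $a_f(0)=M_{11}$. We make the usual genericity assumption throughout.

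**(G)** The function $a_f$ has no real zeros, and its zeros $\zeta_1,\dots,\zeta_N$ in the upper half-plane are simple. The case $N=0$ is allowed.

For an $N$-soliton $u$ on zero background, let $F$ solve $F_x=J(u)F$ with $F\to I$ as $x\to+\infty$. Its first row $(A,B)$ satisfies $|A|^2+|B|^2=1$. For complex $q$ and real $n$, put
$$
\mathcal I(u;q,n)=u+A^2q-B^2\bar q-2ABn. \tag{3}
$$

**Theorem 1.** *There are a smooth solution $q_M$ of the equation in (1) for $t>0$ and a real function $n_M$, with $\partial_xn_M=|q_M|^2$, which depend only on $M$ and have the following property. For large $p$ there are an exact $N$-soliton $u$ with eigenvalues $\lambda_j=p\zeta_j+O(1)$ and a constant $\gamma=-\frac2\pi\log|M_{11}|\,\log p+O(1)$ such that*
$$
e^{-i\gamma}\Psi=\mathcal I(u;q_M,n_M)+O(p^{-1}\log p), \tag{4}
$$
*uniformly on compact subsets of $\mathbb R\times(0,\infty)$. If $M=\pm I$, then $q_M=e^{it}$ and $n_M=x$.*

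The solitons have amplitude of order $p$ and frequency of order $p^2$. Thus (4) resolves the background inside the soliton cores over order $p^2$ beats. All quantities in (4) are constructed below. Constants in estimates may depend on $f$ and on the compact set, but not on $p$.

### B. Scattering data

Let $\kappa=\sqrt{\lambda^2+1}\sim\lambda$, with cut $[-i,i]$, and set
$$
E=\Big(\frac{\lambda+\kappa}{2\kappa}\Big)^{1/2}\Big(I-\frac{i\sigma_1}{\lambda+\kappa}\Big),\qquad 
U_0=-i\lambda\sigma_3+J(1)=-i\kappa E\sigma_3E^{-1}.
$$
Let $Y$ solve (2) with $e^{-xU_0}Y(x,0)\to I$ as $x\to+\infty$. The kernel $e^{xU_0}$ is entire in $\lambda$, and the perturbation decays at a rate proportional to $p$. Hence, for large $p$, $Y$ is analytic in any fixed horizontal strip, including across the cut.

The right and left Jost matrices are $YE$ and $YES$, where
$$
S=\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad a^*(\lambda)=\overline{a(\bar\lambda)},\qquad \det S=1 .
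$$
Put $S^0=E^{-1}ME$. A superscript $0$ marks any quantity built from $S^0$ instead of $S$. In particular,
$$
a^0=\operatorname{Re}M_{11}+\frac i\kappa\big(\lambda\operatorname{Im}M_{11}-\operatorname{Re}M_{12}\big),
$$
which tends to $M_{11}\neq0$ at infinity.

Fix a rectangle $\Omega=\{|\operatorname{Re}\lambda|<2c,\ |\operatorname{Im}\lambda|<h\}$ with $h>1$, depending only on $M$. We take it so large that $a^0$ has no zeros on $(-\infty,-c]$ or in $\{\operatorname{Im}\lambda\ge0\}\setminus\Omega$. Let $\Sigma$ consist of $\partial\Omega$ and the four horizontal rays leaving its corners. With $\ell=-\log(aa^*)$, define
$$
d(\lambda)=\exp\Big(\frac{\lambda}{2\pi i}\int_{-\infty}^{-c}\frac{\ell(r)\,dr}{r(r-\lambda)}\Big),\qquad 
\gamma=\frac1\pi\int_{-\infty}^{-c}\frac{\ell(r)}{|r|}\,dr .
$$
Then $d_+=d_-e^{\ell}$ on $(-\infty,-c)$, and $d(\infty)=e^{-i\gamma/2}$. The integral defining $d^0$ also converges, because $\ell^0$ is bounded.

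**Lemma 1.** *For large $p$ the following hold.*

*(a) In any fixed horizontal strip, away from $\pm i$, $S$ is bounded and $S=S^0+O((1+|\lambda|)/p)$.*

*(b) In $\{\operatorname{Im}\lambda\geq0\}\setminus\Omega$, the function $a$ has exactly $N$ zeros. They are simple, and $\lambda_j=p\zeta_j+O(1)$. Also, $|a|$ is bounded below on $(-\infty,-c]$ and on $\{0\le\operatorname{Im}\lambda\le h\}\setminus\Omega$.*

*(c) The functions $d^{\pm1}$ and $(d^0)^{\pm1}$ are bounded, and $d-d^0=O(|\lambda|p^{-1}\log p)$ on $\Sigma$. The constant $\gamma$ has the form stated in Theorem 1.*

*Proof.* Pass to the variable $y=px$ and to the basis given by $E$. Then $S$ is the ordered exponential, over $y\in\mathbb R$, of
$$
e^{iky\sigma_3}E^{-1}J(f(y))E\,e^{-iky\sigma_3},\qquad k=\kappa/p. \tag{5}
$$
At $k=0$ this ordered exponential is $S^0$. In a fixed strip $\operatorname{Im}k=O(1/p)$, so $|e^{\pm2iky}-1|\le2|ky|e^{C|y|/p}$. Gronwall's inequality gives (a).

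For $\operatorname{Im}\lambda\ge0$, the Volterra equation for the first Jost column has a bounded kernel. Since $E=I+O(1/\lambda)$, it gives
$$
a=a_f(\kappa/p)+O(1/\lambda)\qquad(|\lambda|\geq2),
$$
and likewise $b=b_f(\kappa/p)+O(1/\lambda)$ for real $\lambda$. By (G) and Rouché's theorem, (b) holds for $|\lambda|\geq R$ when $R$ is large and fixed. For $|\lambda|\le R$ it follows from (a).

On $(-\infty,-c]$ we now have
$$
|\ell-\ell^0|\le C\min(1,|r|/p),\qquad \ell^0=-2\log|M_{11}|+O(1/r).
$$
For $|r|\geq p$ we also have $\ell\le C|b|^2\le Cp^2/r^2$. These bounds give the formula for $\gamma$. The functions $\log|d|$ and $\log|d^0|$ are Poisson integrals of bounded functions. Finally, on $\Sigma$,
$$
\Big|\log\frac d{d^0}\Big|\le C|\lambda|\int_{\mathbb R}\frac{dr}{(p+|r|)(1+|r-\operatorname{Re}\lambda|)}\le \frac{C|\lambda|\log p}{p}.
$$
Near $-2c$, where $\Sigma$ crosses the path of integration, we first deform that path. This is allowed because $\ell-\ell^0$ is analytic and $O(1/p)$ there. ∎

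### C. The Riemann-Hilbert problem

Let
$$
L=\begin{pmatrix}1&0\\ b/a&1\end{pmatrix},\qquad \tilde L=\begin{pmatrix}1&-ab^*\\0&1\end{pmatrix},
\qquad\text{so that}\quad L\tilde L=Sa^{-\sigma_3}.
$$
In the upper half-plane define
$$
G=\begin{cases}I&\text{in }\Omega,\\ E\,d^{-\sigma_3}&\text{in the half-strip to the right of }\Omega,\\ EL\,d^{-\sigma_3}&\text{for }\operatorname{Im}\lambda>h,\\ EL\tilde L\,d^{-\sigma_3}&\text{in the half-strip to the left of }\Omega.\end{cases}
$$
Extend $G$ by $G(\bar\lambda)^\dagger G(\lambda)=I$. The relation $d_+=d_-/(aa^*)$ shows that $G$ has no jump on the real axis. Put
$$
m=e^{-i\gamma\sigma_3/2}\,YG\,e^{i\theta\sigma_3},\qquad \theta=\lambda x+\lambda^2t .
$$
The columns of $YEL$ are the first left Jost column divided by $a$ and the second right Jost column. They extend to all of $\operatorname{Im}\lambda>h$. The standard asymptotics of Jost solutions [10] give
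$$
m\to I\quad(\lambda\to\infty),\qquad e^{-i\gamma}\Psi=2i\lim_{\lambda\to i\infty}\lambda m_{12}.
$$
The matrix $m$ has the jump
$$
m_+=m_-V,\qquad V=e^{-i\theta\sigma_3}G_-^{-1}G_+e^{i\theta\sigma_3}\quad\text{on }\Sigma. \tag{6}
$$
It also satisfies
$$
\operatorname*{Res}_{\lambda_j}m=\lim_{\lambda\to\lambda_j}m\begin{pmatrix}0&0\\ \mu_je^{2i\theta}&0\end{pmatrix},\qquad \mu_j=\frac{b_j}{a'(\lambda_j)d(\lambda_j)^2}, \tag{7}
$$
and the symmetric conditions at $\bar\lambda_j$. Here $b_j$ is the proportionality constant between the two Jost columns at $\lambda_j$.

On the upper right ray, the only nonzero entry of $V-I$ is $\pm(b/a)d^{-2}e^{2i\theta}$. On the upper left ray it is $\pm ab^*d^2e^{-2i\theta}$. For $t>0$ both decay exponentially, and so do their mirror images.

We use three auxiliary matrices, each normalized to $I$ at infinity.

- The rational matrix $m^s$ satisfies (7) and has no jump. It defines the $N$-soliton $u=2i\lim\lambda m^s_{12}$, and $F=m^s(0)$.
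- The matrix $\hat m$ has the jump $V$ and no poles.
- The matrix $m^0$ has the jump $V^0$ and no poles.

The last two exist for all $x$ and all $t>0$. To see this, let $\mathcal C$ be the Cauchy transform on the contour and $\mathcal C_-$ its boundary value. A problem with jump $I+w$ is solved by $I+\mathcal C\rho$, where
$$
\rho=w+(\mathcal C_-\rho)w. \tag{8}
$$
Our jumps are unimodular, piecewise analytic and decaying, and their product around each node is $I$. For such jumps, (8) is a Fredholm equation of index zero on $L^2$ [17].

If $X$ solves the homogeneous problem, then $X(\lambda)X(\bar\lambda)^\dagger$ has no jump and decays, so it vanishes. Hence $X=0$ on the real axis, and therefore everywhere. This is Zhou's vanishing lemma, and it makes (8) uniquely solvable.

By symmetry and unimodularity,
$$
\hat m=I+\frac{H}{2i\lambda}+\cdots,\qquad H=\begin{pmatrix}\hat n&\hat q\\ \bar{\hat q}&-\hat n\end{pmatrix},\qquad \hat n\in\mathbb R .
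$$
We **define** $q_M$ and $n_M$ as the corresponding entries for $m^0$. The usual dressing argument shows that $m^0e^{-i\theta\sigma_3}$ solves (2) with potential $q_M$, and that $\partial_xn_M=|q_M|^2$.

If $M=\pm I$, then $G^0=E$ everywhere outside $\Omega$. In that case
$$
m^0=e^{it\sigma_3/2}e^{(x+\lambda t)U_0}G^0e^{i\theta\sigma_3}, \tag{9}
$$
which gives $q_M=e^{it}$ and $n_M=x$.

### D. Separating the solitons from the background

Let $\Gamma$ consist of disjoint counterclockwise circles about the points $p\zeta_j$ and $p\bar\zeta_j$. Their radius is a small fixed multiple of $p$.

**Lemma 2.** *Let $1\le K\le p$. Suppose that $\|H\|^2\le K$ and that $\hat m=I+H/(2i\lambda)+O(K/p^2)$ on $\Gamma$. Then*
$$
e^{-i\gamma}\Psi=\mathcal I(u;\hat q,\hat n)+O(K/p).
$$

*Proof.* The matrix $m^s$ is unitary on the real axis. The maximum principle therefore gives
$$
\|m^s(\lambda)\|\le\prod_j\Big|\frac{\lambda-\bar\lambda_j}{\lambda-\lambda_j}\Big|\qquad(\operatorname{Im}\lambda>0).
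$$
By symmetry and $\det m^s=1$, both $m^s$ and its inverse are bounded on $\Gamma$, uniformly in $x$, $t$ and the $\mu_j$.

Set $\mathcal E=m\hat m^{-1}(m^s)^{-1}$ outside the circles and $\mathcal E=m(m^s)^{-1}$ inside them. The jumps on $\Sigma$ cancel, and so do the poles. The only remaining jump is on $\Gamma$:
$$
I+w=m^s\hat m(m^s)^{-1}=I+\frac{m^sH(m^s)^{-1}}{2i\lambda}+O(K/p^2).
$$
Here $\|w\|_\infty=O(\sqrt K/p)$ and $\|w\|_2^2=O(K/p)$. The $L^2$ norm of $\mathcal C_-$ is invariant under dilation, so (8) is solved by iteration. The coefficient $\mathcal E_1$ of $1/\lambda$ in $\mathcal E$ then satisfies
$$
2i\mathcal E_1=-\frac1{2\pi i}\oint_\Gamma m^sH(m^s)^{-1}\frac{d\lambda}{\lambda}+O(K/p)=FHF^{-1}-H+O(K/p).
$$
The last step is the residue theorem outside $\Gamma$, with contributions from $0$ and $\infty$.

Near infinity $m=\mathcal Em^s\hat m$. Hence $e^{-i\gamma}\Psi=u+(FHF^{-1})_{12}+O(K/p)$. Since $F=\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix}$, this is the claim. ∎

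*Proof of Theorem 1.* On a compact set of $(x,t)$ with $t>0$, Lemma 1 gives
$$
\|V-V^0\|\le Cp^{-1}\log p\;e^{-c'|\lambda|}\quad\text{on }\Sigma,
$$
for some $c'>0$. The operator in (8) for $V^0$ is invertible and depends continuously on $(x,t)$. Its inverse is therefore uniformly bounded, and a Neumann series gives $\|\rho-\rho^0\|_2=O(p^{-1}\log p)$.

Substituting into (8) gives the same bound in $L^1$ with weight $1+|\lambda|$. Thus $\hat q-q_M$ and $\hat n-n_M$ are $O(p^{-1}\log p)$. The distance from $\Gamma$ to $\Sigma$ is of order $p$, so Lemma 2 applies with $K=O(1)$. ∎

## III. A discussion on the two mechanisms

### A. Interference in the K-M breather

Suppose that $N=1$ and that $\zeta_1$ is imaginary, as it is for the K-M profile. Write $\lambda_1=\xi+i\eta$ and $u=2\eta e^{i\chi}\operatorname{sech}z$, where $z_x=2\eta$ and $\chi_x=-2\xi$. Direct substitution gives
$$
A=\frac{\xi+i\eta\tanh z}{\lambda_1},\qquad B=\frac{i\eta\,e^{i\chi}\operatorname{sech}z}{\bar\lambda_1}.
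$$
Since $\xi/\eta=O(1/p)$, Theorem 1 becomes
$$
\begin{aligned}
e^{-i\gamma}\Psi={}&2\eta e^{i\chi}\operatorname{sech}z+q_M\tanh^2z-\bar q_Me^{2i\chi}\operatorname{sech}^2z\\
&+2n_Me^{i\chi}\tanh z\operatorname{sech}z+O(p^{-1}\log p).
\end{aligned} \tag{10}
$$
The background is expelled from the core and replaced by a phase-conjugate wave of the same size. At the centre $z=0$,
$$
|\Psi|=2\eta-\operatorname{Re}(q_Me^{-i\chi})+O(p^{-1}\log p).
$$
Linear superposition gives the opposite sign. It predicts the depth and the period correctly to leading order, and these are the two quantities plotted against $p/s$ in [3]. However, it exchanges the maxima and minima of the peak.

The exact breather confirms this. With $\varpi=2\eta\sqrt{\eta^2-1}$, its central value is
$$
e^{it}\Big[1-\frac{2(\eta^2-1)\cos\varpi t+i\varpi\sin\varpi t}{\eta-\cos\varpi t}\Big]=-e^{it}\big(2\eta e^{i\varpi t}+e^{2i\varpi t}\big)+O(1/\eta).
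$$
This has the form (10) with $q_M=e^{it}$ and $e^{i\chi}=-e^{i(\varpi+1)t}$.

### B. Instability at bounded times

If interference alone governed strong perturbations, $q_M$ would settle to a plane wave once the radiation had dispersed. This fails for every $M\neq\pm I$. Fix $x_0$ and define
$$
\Delta(\tau)=\min_{\phi\in\mathbb R}\ \max_{|x-x_0|\le1,\ \tau\le t\le\tau+1}\big|q_M(x,t)-e^{i(t+\phi)}\big| .
$$

**Theorem 2.** *There is an absolute constant $\delta_0>0$ such that $\limsup_{\tau\to\infty}\Delta(\tau)\geq\delta_0$ for every $x_0$ and every $M\ne\pm I$ with $M_{11}\neq0$.*

Since $q_M$ does not depend on $p$, neither do the times at which this departure occurs.

*Proof.* Suppose that $\Delta(\tau)\le\delta$ for all $\tau\geq\tau_0$, with $\delta$ small. We show that $M=\pm I$. Let $\phi_j$ be a minimizing phase for $\tau_j=\tau_0+j$. Consecutive windows overlap, so we may take $\phi_{j+1}-\phi_j=O(\delta)$.

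*Step 1: propagation over one window.* Let $\varphi$ solve (2) with potential $q_M$, and put $v_j=e^{-i(\tau_j+\phi_j)\sigma_3/2}\varphi(x_0,\tau_j)$. We claim that
$$
v_{j+1}=\big(e^{\lambda U_0}+O(\delta)\big)v_j, \tag{11}
$$
where the matrix is entire in $\lambda$ and the error is uniform for bounded $\lambda$.

In the $j$th window, write $\varphi=e^{i(t+\phi_j)\sigma_3/2}e^{(x-x_0+\lambda(t-\tau_j))U_0}Z$. Then
$$
Z_x=D_1Z,\qquad Z_t=(D_2+\partial_xD_3)Z,\qquad D_1,D_2,D_3=O(\delta).
$$
Let $\langle Z\rangle$ be the average of $Z$ in $x$ against a fixed smooth bump supported in the window. The first equation gives $Z=(I+O(\delta))\langle Z\rangle$. The second, after integration by parts, gives $\langle Z\rangle_t=O(\delta)\langle Z\rangle$. This proves (11).

*Step 2: two solutions that decay in time.* The matrix $\mathcal Y=m^0e^{-i\theta\sigma_3}(G^0)^{-1}$ has no jump. It is therefore entire, solves (2), and is unitary for real $\lambda$. With $e_1,e_2$ the standard basis, put
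$$
\psi_+=\mathcal YEe_2,\qquad \psi_-=\mathcal YMEe_1 .
$$
For $\operatorname{Im}\lambda>h$, the vectors $e^{-i\theta}\psi_+$ and $e^{i\theta}\psi_-$ are bounded multiples of the columns of $m^0$. In the upper parts of the two half-strips, the only additional terms carry the bounded factor $e^{2i\theta}$ (right) or $e^{-2i\theta}$ (left). So, for each $t$, both vectors are analytic and bounded in $\{\operatorname{Im}\lambda>0,\ |\lambda|>2\}$.

Evaluate them at $(x_0,\tau_j)$. On the real axis they have norm one. On $|\lambda|=2$ they are $O(e^{C_0\tau_j})$ by (11), with $C_0$ absolute. The Phragmén-Lindelöf principle extends this bound to the whole region.

Fix $R>2$ with $R^2>C_0$. As $j\to\infty$, we obtain $\psi_+\to0$ for $\lambda$ near $Re^{i\pi/4}$, and $\psi_-\to0$ for $\lambda$ near $Re^{3i\pi/4}$.

*Step 3: continuation through the unstable band.* Consider the polygon with vertices $Re^{i\pi/4}$, $i/\sqrt2$ and $Re^{3i\pi/4}$. On a thin neighbourhood $\mathcal O$ of it, $\lambda\kappa$ is not real. Hence $e^{\lambda U_0}$, whose eigenvalues are $e^{\mp i\lambda\kappa}$, is uniformly hyperbolic on $\mathcal O$ and has an analytic eigenbasis.

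If $\delta$ is below an absolute constant, the inverses of the matrices in (11) map a fixed cone of directions around the stable eigenvector into itself as uniform contractions. Their nested images converge uniformly to a line $\Pi(\lambda)$, which is therefore analytic on $\mathcal O$. Any $v_0\notin\Pi(\lambda)$ eventually enters the complementary cone and grows exponentially.

By Step 2 and analytic continuation, the initial vector $v_0$ of $\psi_+$ lies in $\Pi$ on the right part of $\mathcal O$. The initial vector of $\psi_-$ lies in $\Pi$ on the left part.

On the cut, $Ee_2$ taken from the right and $Ee_1$ taken from the left are both parallel to one eigenvector $e(\lambda)$ of $U_0$. Thus $\mathcal Ye$ and $\mathcal YMe$ are parallel, and $e(\lambda)$ is an eigenvector of $M$. Its direction varies with $\lambda$, so $M$ is scalar and $M=\pm I$. ∎

### C. Delayed instability

Now let $M=\pm I$. Define
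$$
\Lambda(\lambda)=\int_{\mathbb R}\big(W^{-1}U_0W-U_0\big)dy,\qquad 
P=\frac12\begin{pmatrix}-i\sqrt2&1-i\\1+i&i\sqrt2\end{pmatrix},\qquad 
\beta=\operatorname{tr}\big(\Lambda(i/\sqrt2)P\big).
$$

**Theorem 3.** *Let $M=\pm I$, fix $x_1>0$, and put $\epsilon=e^t/(p\sqrt t)$. There is $\epsilon_1>0$ such that, for large $p$, $|x|\le x_1$, $t\geq1$ and $\epsilon\le\epsilon_1$,*
$$
e^{-i\gamma}\Psi=\mathcal I(u;q,n)+O\big(\epsilon^2+\epsilon/t+p^{-1}\log p\big),
$$
*where $u$ and $\gamma$ are those of Theorem 1 and*
$$
q=e^{it}\Big[1+\frac{1+i}{2\sqrt\pi}\,\epsilon\operatorname{Im}\big(\beta e^{-i\sqrt2x}\big)\Big],\qquad 
n=x+\frac{\epsilon}{\sqrt{2\pi}}\operatorname{Re}\big(\beta e^{-i\sqrt2x}\big). \tag{12}
$$

The correction in (12) is the fastest-growing MI mode. Put
$$
t_*=\log p+\tfrac12\log\log p .
$$
Pure interference with the plane wave holds with error $o(1)$ as long as $t_*-t\to\infty$. If $\beta\ne0$, the background deviates by a fixed amount at $t=t_*-O(1)$.

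*Proof. Step 1: the seed.* By (5), $ESE^{-1}$ is the ordered exponential of $e^{-yU_0/p}J(f)e^{yU_0/p}$. Expand in $1/p$, use $(W^{-1}U_0W)'=-W^{-1}[J(f),U_0]W$, and integrate by parts. For bounded $\lambda$ this gives
$$
ESE^{-1}=\pm\big(I+\Lambda/p+O(p^{-2})\big).
$$
Hence, away from $\pm i$,
$$
b/a=p^{-1}\operatorname{tr}\big(\Lambda Ee_1e_2^TE^{-1}\big)+O(p^{-2}).
$$
At $\lambda=i/\sqrt2$ on the left edge of the cut, $\kappa=-1/\sqrt2$. There $Ee_1e_2^TE^{-1}=P$, and $Ee_2e_1^TE^{-1}$ is the entrywise conjugate $\bar P$.

*Step 2: isolating the growing jump.* Write $G=G^0g$ and $\mathcal R=\hat m(m^0)^{-1}$. By (9), the jump of $\mathcal R$ is
$$
I+w=E_t\,e^{-i\vartheta\sigma_3}g_-^{-1}g_+e^{i\vartheta\sigma_3}E_t^{-1},\qquad E_t=e^{it\sigma_3/2}E,\qquad \vartheta=\kappa(x+\lambda t).
$$
The quantity $\operatorname{Im}(\lambda\kappa)$ is positive in the first quadrant and negative in the second. So the only factor that grows with $t$ in the upper half-plane is $L$, on the upper left part of $\partial\Omega$.

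We move this factor to a path from $-2c$ to $ih$. The path runs just above the real axis, climbs the left edge of the cut, passes to the left of $i$ on a small arc, and follows the imaginary axis. To do so, set $g=L$ between this path and $\partial\Omega$, and treat the lower half-plane symmetrically. This does not change $\mathcal R$ outside $\Omega$. On the new path,
$$
w=(b/a)e^{2i\vartheta}\mathcal N,\qquad \mathcal N=E_te_2e_1^TE_t^{-1},\qquad \mathcal N^2=0 .
$$
At $\lambda=iy$ on the left edge, $2i\vartheta=2y\sqrt{1-y^2}\,t-2i\sqrt{1-y^2}\,x$. The path can be chosen so that $|e^{2i\vartheta}|\le Ce^{0.97t}$ off the segment $\mathcal A=i[0.6,0.8]$.

Split $w=w_1+w_2$, where $w_1$ is the restriction to $\mathcal A$ and its mirror image. Lemma 1 gives
$$
\|w_1\|_1\le C\epsilon,\qquad \|w_1\|_2\le Ct^{1/4}\epsilon,\qquad \|w_1\|_\infty\le Ct^{1/2}\epsilon,\qquad |w_2|\le C\omega e^{-c'|\lambda|},
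$$
where $\omega=(\log p+e^{0.97t})/p$. In the stated range $t=O(\log p)$, and $t\omega\to0$ as $p\to\infty$.

*Step 3: bounds on the solution.* The norm $\|w_1\|_\infty$ need not be small, so we use nilpotency. The density $\rho=\mathcal R_-w$ satisfies (8). Split it as $\rho_1+\rho_2$ in the same way as $w$.

On $\mathcal A$ we have $\rho_1(r)\mathcal N(r)=0$. In the product $(\mathcal C_-\rho_1)(\lambda)w_1(\lambda)$ we may therefore replace $\mathcal N(\lambda)$ by $\mathcal N(\lambda)-\mathcal N(r)$, which cancels the Cauchy singularity. The mirror segment is treated likewise, and the two segments are a positive distance apart. Thus, pointwise,
$$
|(\mathcal C_-\rho_1)w_1|\le C\|\rho_1\|_1|w_1| .
$$
Equation (8) now yields
$$
\begin{aligned}
\|\rho_1\|_1+t^{-1/4}\|\rho_1\|_2&\le C\epsilon\big(1+\|\rho_1\|_1+t^{1/4}\|\rho_2\|_2\big),\\
\|\rho_2\|_2&\le C\omega\big(1+\|\rho_1\|_2+\|\rho_2\|_2\big).
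\end{aligned}
$$
For small $\epsilon_1$ and large $p$, these imply
$$
\|\rho_1\|_1\le C\epsilon,\qquad \|\rho_1\|_2\le Ct^{1/4}\epsilon,\qquad \|\rho_2\|_2\le C\omega(1+t^{1/4}\epsilon).
$$
Substituting once more into (8), and using $\omega\sqrt t\le1$, we obtain
$$
\int(1+|\lambda|)\,|\rho-w_1|\,|d\lambda|\le C(\epsilon^2+\omega). \tag{13}
$$

*Step 4: evaluation.* Let $X=\int_{\mathcal A}w\,d\lambda$. By symmetry, the mirror segment contributes $X^\dagger$. So (13) gives
$$
H=H^0-\pi^{-1}(X+X^\dagger)+O(\epsilon^2+\omega).
$$
The exponent $2y\sqrt{1-y^2}$ has maximum $1$ at $y=1/\sqrt2$, with second derivative $-8$. Step 1 and Laplace's method give
$$
X=\frac{i\sqrt\pi}2\,\epsilon\,\beta e^{-i\sqrt2x}\;e^{it\sigma_3/2}\bar P\,e^{-it\sigma_3/2}+O(\epsilon/t).
$$
Since $\omega\le C(\epsilon/t+p^{-1}\log p)$, the entries of $H$ are given by (12) within the stated error.

Finally, (9) and (13) show that $\hat m=\mathcal Rm^0$ satisfies the hypothesis of Lemma 2 with $K=O(t)$. That lemma completes the proof. ∎

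### D. The sech family

Take $f=\alpha e^{i\phi}\operatorname{sech}y$ with $\alpha>0$. Assumption (G) holds unless $\alpha\in\frac12+\mathbb Z$ [18], and
$$
M=\cos(\pi\alpha)\,I+\sin(\pi\alpha)\,J(e^{i\phi}).
$$
For $\alpha=1$ we have $W=-\tanh y\,I+\operatorname{sech}y\,J(e^{i\phi})$. The part of $U_0$ that anticommutes with $J(e^{i\phi})$ is $U_0-\cos\phi\,J(e^{i\phi})$. Integration gives
$$
\Lambda=-4\big(U_0-\cos\phi\,J(e^{i\phi})\big),\qquad \beta=4i\cos\phi\,(\cos\phi+\sin\phi).
$$
Perturbations of comparable strength therefore behave very differently. In the original units:

| Initial field | Departure of the background from the plane wave |
|---|---|
| $s+\alpha pe^{i\phi}\operatorname{sech}px$, $2\alpha\notin\mathbb Z$ | at values of $s^2t$ independent of $p$ |
| $s+p\operatorname{sech}px$ | at $s^2t=\log\frac ps+\frac12\log\log\frac ps+O(1)$ |
| $s-ip\operatorname{sech}px$ | never, since this is the exact K-M breather |

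The last line is the case examined in [3]. Its coefficient $\beta$ vanishes, as it must.

## IV. Conclusion and discussion

For any profile satisfying (G), a strong perturbation obeys the interference rule (3), and the two mechanisms act on different parts of the field. Interference governs the soliton cores through the coefficients $A$ and $B$. MI acts on the background $q_M$. It is delayed only when $M=\pm I$, which for real profiles means that the area $\int f$ is a multiple of $\pi$. In that case Theorem 3 gives the amplitude, the shape and, when $\beta\neq0$, the onset time of the instability. The absence of MI in the exact K-M breather is thus a property of its profile and phase, and is not a consequence of its large amplitude.

Our estimates are local in $x$ and exclude the initial layer $t\to0$. Real zeros of $a_f$, in particular the threshold $M_{11}=0$, are not covered. When $\beta=0$, Theorem 3 gives only a lower bound on the onset time. We have not followed MI to saturation, and matching (4) to the long-time wedge of [4,5] remains to be done.
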